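\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
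\DeclareMathOperator{\ur}{ur}

\begin{document}

\title{On the non-vanishing of $\LL$-invariants of high symmetric powers of ordinary modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11F80, 11R34, 11F33}

\begin{abstract}
For every odd prime $p$, we show that there are non-CM newforms, ordinary at $p$ and of level prime to $p$, for which Greenberg's $\LL$-invariant of $\Sym^{2n}$ is non-zero for all odd $n$ outside a set of arbitrarily small density. For these forms the $\LL$-invariant of $\Sym^{2p^s}$ converges as $s\to\infty$, and we compute the limit in terms of $p$-adic logarithms of algebraic numbers. The forms lie on Hida families that cross a CM family; on such families we also prove generic non-vanishing for all but finitely many symmetric powers. The proofs treat the exponent $n$ as a $p$-adic variable and solve the resulting equations at the exponent $0$.
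\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When an Euler factor forces a $p$-adic $L$-function to vanish at a critical point, the complex $L$-value is expected to reappear in the derivative, multiplied by an $\LL$-invariant. This was found by Ferrero--Greenberg \cite{FG} for Dirichlet characters. For elliptic curves it was conjectured by Mazur--Tate--Teitelbaum \cite{MTT} and proved by Greenberg--Stevens \cite{GS}. Greenberg \cite{G94} gave a definition of the $\LL$-invariant of an ordinary Galois representation by Galois cohomology, which Benois \cite{Ben} extended beyond the ordinary case. The derivative recovers the $L$-value only if this invariant is non-zero, and that is known in very few cases.

Symmetric powers attach an infinite sequence of such invariants to one modular form. Let $p$ be an odd prime and let $f$ be a $p$-ordinary newform with Galois representation $\rho_f$. For each odd $n\geq 1$, the representation
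\[V_{2n}=\Sym^{2n}\rho_f\otimes{\det}^{-n}\rho_f\]
is critical and has a trivial zero. We write $\LL_n(f)$ for its $\LL$-invariant (see \S\ref{s:def}).

\begin{conjecture}[Greenberg \cite{G94}]\label{conj}
For every odd $n$, one has $\LL_n(f)\neq0$.
\end{conjecture}

The conjecture holds for CM forms \cite{G94,HaCM} and, by the transcendence of the Tate period \cite{BDGP}, for elliptic curves with split multiplicative reduction at $p$. In both cases $\LL_n(f)$ does not depend on $n$. For a non-CM form of level prime to $p$, each $\LL_n(f)$ is a global invariant defined by a different cohomology group. Hida \cite{Hi04} expressed $\LL_1(f)$ as $-2\,d\log\alpha/dk$, where $\alpha$ is the $U_p$-eigenvalue on the Hida family through $f$. It follows that $\LL_1$ has only finitely many zeros on the family; explicit families are treated in \cite{DHH}. For larger $n$, Harron \cite{Ha6} and Harron--Jorza \cite{HJ} expressed $\LL_n(f)$ through derivatives of Hecke eigenvalues on symplectic and unitary eigenvarieties (see also \cite{Zh}). These derivatives are transverse to the locus of symmetric powers, so the formulae do not imply even generic non-vanishing. If a Hida family contains an elliptic curve with split multiplicative reduction, then by continuity each $\LL_n$ has finitely many zeros on it. The zeros depend on $n$, however, so this says nothing about infinitely many symmetric powers of any one member of level prime to $p$.

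Our first result concerns individual forms.

\begin{theoremletter}[Corollary \ref{c:main}]\label{thmA}
Let $p$ be an odd prime and let $\epsilon>0$. There are non-CM $p$-ordinary newforms $f$ of level prime to $p$, of infinitely many weights, such that $\LL_n(f)\neq0$ for all odd $n$ outside a set of upper density less than $\epsilon$, and for all sufficiently large powers $n$ of $p$.
\end{theoremletter}

As far as we know, no non-CM form of level prime to $p$ was previously known to satisfy Conjecture \ref{conj} for infinitely many $n$.

The forms arise as follows. Let $X$ be a Hida family which is special (a twist of Steinberg) at a prime $\ell\neq p$. Such a family is not CM. It may nevertheless have a non-classical point $x_0$ at which its Galois representation is induced from a character $\eta$ of an imaginary quadratic field $K$. We call $x_0$ a \emph{crossing point}, and we let $\psi$ be the quotient of $\eta$ by its conjugate. Our hypotheses ask that certain anticyclotomic characters be \emph{rigid}, which is the vanishing of an abelian Selmer group with no ramification allowed at $\ell$ (see \S\ref{s:rigid}). Let $k_0$ and $\alpha_0$ be the weight and the $U_p$-eigenvalue at $x_0$.

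\begin{theoremletter}[Theorems \ref{t:density} and \ref{t:limit}]\label{thmB}
Let $x_0$ be a crossing point of $X$, and suppose that every character in the closed group generated by $\psi$ is rigid. There are constants $C,e>0$ with the following property. If $f$ is a classical point of $X$ close enough to $x_0$, of weight $k$ and with $U_p$-eigenvalue $\alpha$, then $\LL_n(f)\neq0$ for all odd $n$ outside a set of upper density at most $C|k-k_0|_p^{1/e}$, and
\[\lim_{s\to\infty}\LL_{p^s}(f)=-2\,\frac{\log\alpha-\log\alpha_0}{k-k_0}\neq0.\]
\end{theoremletter}

Thus, on the graph of $-2\log\alpha$ against the weight, $\LL_1(f)$ is the slope of the tangent at $f$, while the limit is the slope of the chord from $x_0$ to $f$. Remark \ref{r:explicit} writes the limit in terms of logarithms of algebraic numbers. We show in Proposition \ref{p:exist}, using Newton's level raising theorem \cite{Ne}, that crossing points satisfying the hypothesis exist for every odd $p$.

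A weaker hypothesis suffices for a statement about the whole family.

\begin{theoremletter}[Theorem \ref{t:generic}]\label{thmC}
Let $x_0$ be a crossing point of $X$ such that $\psi^i$ is rigid for all $i\geq1$. Then, for all but finitely many odd $n$, the invariant $\LL_n$ is non-zero at all but finitely many classical points of $X$.
\end{theoremletter}

Once $K$ and the primes other than $\ell$ dividing the level are fixed, this hypothesis is automatic for all but finitely many $\ell$ (Proposition \ref{p:most}). The family need not contain a point that is Steinberg at $p$.

We indicate the method. Near $x_0$, the representation $V_{2n}$ is a small perturbation of a sum of representations induced from the powers of $\psi$, and its matrix coefficients are polynomials in $n$. We replace $n$ by a variable $\nu$, much as one does with the weight in the theory of overconvergent modular symbols \cite{PS}. We use functions on an annulus instead of a disc, so that the middle step of the ordinary filtration stays fixed as $\nu$ varies. The tame relation at $\ell$ then gives an infinite linear system, analytic in $\nu$, which the class defining $\LL_n(f)$ satisfies at $\nu=n$. Its diagonal entries become arbitrarily small $p$-adically, so perturbation theory alone handles only finitely many $n$ for a given $f$. At $\nu=0$, however, each of these entries divides its entire row, and the system has two explicit solutions. One of them is a logarithmic cocycle reminiscent of those in Teitelbaum's definition of the $\LL$-invariant \cite{Te}. This determines the size of the truncated determinants at $\nu=0$, and Jensen's formula then bounds their number of zeros in $\Zp$.

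\begin{remark}
We do not prove Conjecture \ref{conj}. The method needs a congruence with a CM form, and even for the forms of Theorem \ref{thmA} we cannot show that the exceptional set is empty. We work over $\QQ$ and only with the arithmetic $\LL$-invariant. On the other hand, we use neither the automorphy of symmetric powers nor the vanishing of their Selmer groups (for which see \cite{Th}). Whenever we assert that $\LL_n(f)\neq0$, we also prove the Selmer vanishing needed to define it.
\end{remark}

Section \ref{s:one} recalls the definition of the $\LL$-invariant and restates it in terms of cocycles. Section \ref{s:two} describes crossing points and constructs them. In Section \ref{s:three} we interpolate the symmetric powers and derive the linear system, and in Section \ref{s:four} we prove the three theorems.

\section*{Notation}

We fix an odd prime $p$. The valuation $v$ and the absolute value $|\cdot|_p$ on $\overline{\QQ}_p$ are normalized by $v(p)=1$ and $|p|_p=p^{-1}$, and $\log$ is the $p$-adic logarithm with $\log p=0$. The usual absolute value of an integer is $|\cdot|$. All characters and cochains are continuous.

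For a finite set $S$ of places containing $p$, $\infty$ and the primes at which the representation under discussion ramifies, we put $G=G_{\QQ,S}$. We fix a complex conjugation $\iota$ and decomposition and inertia groups $G_p\supset I_p$. Let $\chi$ be the cyclotomic character, and let $\ur:G_p\to\Zp$ be the unramified homomorphism taking arithmetic Frobenius to $1$. Then $\log\chi$ and $\ur$ form a basis of $\Hom(G_p,\Qp)$. We fix $\gamma\in I_p$ and $\phi\in G_p$ with
\[\log\chi(\gamma)=p,\qquad \log\chi(\phi)=0,\qquad \ur(\phi)=1.\]

\section{Ordinary cocycles and $\LL$-invariants}\label{s:one}

\subsection{Greenberg's $\LL$-invariant}\label{s:def}

Let $f$ be a $p$-ordinary newform of weight $k>2$ and level prime to $p$, with unit root $\alpha$. The representation $\rho_f$ has a $G_p$-stable line, spanned by a vector $e_1$, with unramified quotient. Let $\delta$ be the character of $G_p$ on the line divided by the character on the quotient, so that
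\begin{equation}\label{e:delta}
\log\delta=(k-1)\log\chi-2\log\alpha\cdot\ur.
\end{equation}
Complete $e_1$ to a basis $e_1,e_2$. For odd $n$, let $F^jV_{2n}$ be the span of the $e_1^{n+i}e_2^{n-i}$ with $i\geq j$. The group $G_p$ acts on $F^j/F^{j+1}$ by $\delta^j$. Put
\[H(V_{2n})=\ker\big(H^1(G,V_{2n})\to H^1(G_p,V_{2n}/F^0)\big).\]
The Euler characteristic formulae give $\dim H^1(G,V_{2n})\geq n+1$ and $\dim H^1(G_p,V_{2n}/F^0)=n$. Hence $H(V_{2n})\neq0$.

A class in $H(V_{2n})$ has a representative $c$ with $c(G_p)\subset F^0$. Since $H^0(G_p,V_{2n}/F^0)=0$, this representative is unique up to the coboundary of an element of $F^0$. Its restriction to $G_p$, taken modulo $F^1$, is therefore a well-defined homomorphism. Let $P(c)$ and $Q(c)$ be the values of this homomorphism at $\phi$ and at $\gamma$. We say that $\LL_n(f)$ is \emph{defined} if $Q$ is injective on $H(V_{2n})$. In that case $H(V_{2n})$ is a line, and its image in $H^1(G_p,F^0/F^1)$ is spanned by $\log\chi+\LL_n(f)\ur$, where
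\[\LL_n(f)=p\,P(c)/Q(c).\]
This is the invariant of \cite{G94}, with the sign chosen so that $\LL_1=-2\,d\log\alpha/dk$; compare \cite[\S1.2]{HJ}. No condition is needed at primes other than $p$, because by purity all local classes there are unramified. The Bloch--Kato Selmer group of $V_{2n}$ lies in the kernel of $Q$, so it vanishes when $\LL_n(f)$ is defined. From now on, ``$\LL_n(f)\neq0$'' means that $\LL_n(f)$ is defined and non-zero, that is, that $P$ and $Q$ are both injective on $H(V_{2n})$.

It will be convenient to have no coboundaries. Let $Z(V_{2n})$ be the space of cocycles $c:G\to V_{2n}$ such that
\begin{equation}\label{e:normal}
c(G_p)\subset F^0\qquad\text{and}\qquad c(\iota)=0.
\end{equation}

\begin{lemma}\label{l:gauge}
If $e_1$ and $\iota e_1$ are linearly independent, then $Z(V_{2n})\to H(V_{2n})$ is bijective.
\end{lemma}
\begin{proof}
Take $e_2=\iota e_1$. As $n$ is odd, $\iota$ sends $e_1^{n+i}e_2^{n-i}$ to $-e_1^{n-i}e_2^{n+i}$. So $\iota-1$ maps $F^0$ bijectively onto the $(-1)$-eigenspace of $\iota$, which contains $c(\iota)$ for every cocycle $c$.
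\end{proof}

\subsection{Hida families}

By a \emph{Hida family} we mean the normalization $\II$ of an irreducible component of Hida's ordinary cuspidal Hecke algebra, or the associated smooth rigid curve $X$. We always assume that the residual representation is absolutely irreducible and that its two Jordan--H\"older factors at $p$ are distinct. There is then a representation $\rho:G\to\GL_2(\II)$ with a $G_p$-stable direct summand $\II e_1$, such that the quotient is unramified with Frobenius acting by the $U_p$-eigenvalue $\alpha$ \cite{Hi86,Wi}. The objects $\delta$, $V_{2n}$, $Z(V_{2n})$, $P$ and $Q$ make sense over $\II$, and \eqref{e:delta} defines the weight $k$ as a function on $X$.

We call $x\in X$ \emph{classical} if $\delta_x|_{I_p}=\chi^{k-1}$ for an integer $k>2$. By Hida's control theorem, $x$ then comes from an ordinary newform of weight $k$ and level prime to $p$, with which we identify it. Since $\alpha(x)$ is a Weil number of weight $k-1$, the function $\alpha$ is not constant. Hence neither $k$ nor $\log\alpha$ is constant near any point of $X$.

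\begin{lemma}\label{l:semi}
Let $A$ be a domain, finite and torsion-free over $\Zp[[T]]$. Let $W$ be a finite free $A$-module with an action of $G_{F,S}$, where $F$ is a number field. Fix a set of conditions on cocycles $c$, each of which is the vanishing of an $A$-linear form at a value $c(g)$. Suppose that, for $W$ or for one of its specializations $W_x$ at a point $x:A\to\overline{\QQ}_p$, only the zero cocycle satisfies them. Then the same holds for all but finitely many $W_x$.
\end{lemma}
\begin{proof}
The kernel of the residual representation has a finitely generated maximal pro-$p$ quotient. So all the cocycles in question factor through one topologically finitely generated quotient of $G_{F,S}$. Write it as a quotient of a free profinite group on $s$ generators. The cocycles of the free group form the module $W^s$, compatibly with specialization. The relations and the given conditions are a system of linear equations on $W^s$ with coefficients in $A$. By hypothesis some maximal minor of this system is non-zero, and it has finitely many zeros.
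\end{proof}

\section{Hida families through CM points}\label{s:two}

\subsection{Crossing points}\label{s:cross}

We say that $X$ is \emph{special at $\ell\neq p$} if, over the fraction field of $\II$, the restriction of $\rho$ to a decomposition group $G_\ell$ is a twist of a non-split extension of $1$ by $\chi$. Choose a lift $\sigma\in G_\ell$ of arithmetic Frobenius and a lift $\tau$ of a generator of tame inertia such that
\begin{equation}\label{e:tame}
\sigma\tau=\tau^\ell\sigma.
\end{equation}
A \emph{crossing point} of such a family is a point $x_0$ with $\rho_{x_0}\cong\Ind_K^\QQ\eta$, where $K$ is imaginary quadratic. Write $G_K\subset G$ for the subgroup fixing $K$ and $\varepsilon_K$ for its quadratic character, and put $\psi=\eta/\eta^\iota$.

Every element of the image of $\rho_{x_0}$ is semisimple, so inertia at $\ell$ acts by scalars. The eigenvalues of $\rho_{x_0}(\sigma)$ have ratio $\ell\neq-1$, so $\sigma\in G_K$ and $\psi(\sigma)=\ell^{\pm1}$. Thus $\ell$ splits in $K$, and $\psi$ is unramified at $\ell$ and of infinite order. The homomorphism $\log\psi$ cuts out the anticyclotomic $\Zp$-extension, so $\psi$ has infinite order on $I_p\cap G_K$. The line spanned by $e_1$ is therefore one of the two $G_K$-stable lines. It follows that $G_p\subset G_K$, that is, that $p$ splits in $K$. We take $\eta$ to be the character on this line. After conjugating $G_\ell$ by $\iota$ if necessary, we have
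\[\psi(\sigma)=\ell,\qquad \psi|_{G_p}=\delta_{x_0}.\]

Let $E$ be the residue field of $x_0$, let $\OO$ be its ring of integers, and let $\beta$ be a local parameter at $x_0$. To \emph{rescale} $\beta$ means to divide it by a power of $p$; we shall do so finitely many times. After rescaling, the disc $|\beta|_p<1$ is a neighbourhood of $x_0$ in $X$, we have $\II\subset\OO[[\beta]]$, and in the basis $e_1$, $e_2=\iota e_1$
\begin{equation}\label{e:rho}
\rho(g)\in\big(1+\beta M_2(\OO[[\beta]])\big)\rho_{x_0}(g),\qquad
\rho_{x_0}|_{G_K}=\diag(\eta,\eta^\iota),\qquad
\rho(\iota)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Projecting $e_1$ and $e_2$ to the eigenlines of $\rho(\sigma)$ and rescaling again, we obtain $u\in1+\beta M_2(\OO[[\beta]])$ such that, up to scalars,
\begin{equation}\label{e:u}
u^{-1}\rho(\sigma)u=\begin{pmatrix}\ell&0\\0&1\end{pmatrix},\qquad
u^{-1}\rho(\tau)u=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad 0\neq b\in\beta\OO[[\beta]].
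\end{equation}
We may also assume that
\begin{equation}\label{e:nozero}
b,\quad k-k_0,\quad\text{and}\quad\log\alpha-\log\alpha_0\quad\text{have no zero with }0<|\beta|_p<1.
\end{equation}
A classical point of the punctured disc is then special at $\ell$, and so it is not CM.

\subsection{Rigid characters}\label{s:rigid}

Let $K$ be an imaginary quadratic field of class number $h$ in which $p=\mathfrak p\bar{\mathfrak p}$ splits, with $G_p$ lying over $\mathfrak p$. We embed $K$ in $K_{\mathfrak p}=\Qp$. Let $S_0$ be a finite set of places of $\QQ$ containing $p$, $\infty$ and the primes ramified in $K$. For a crossing point we take $S_0=S\smallsetminus\{\ell\}$.

Let $\mu:G_{K,S_0}\to\Qp$ be the homomorphism which is unramified outside $\mathfrak p$ and equal to $\log\chi$ on $I_p$. Its value on the Frobenius of a prime $\mathfrak q\neq\mathfrak p$ with $\mathfrak q^h=(w)$ is $h^{-1}\log w$. Put $\lambda=\mu-\mu^\iota$. A character $\theta:G_{K,S_0}\to\overline{\QQ}_p^\times$ is \emph{anticyclotomic} if $\theta\theta^\iota=1$; then $\log\theta$ is a multiple of $\lambda$.

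We call an anticyclotomic character $\theta$ \emph{rigid} if the only cocycle of $G_{K,S_0}$ with values in $\theta^{-1}$ that vanishes on $G_p$ is zero. When $\theta|_{G_p}\neq1$, this says that $H^1(G_{K,S_0},\theta^{-1})\to H^1(G_p,\theta^{-1})$ is injective.

\begin{lemma}\label{l:rigid}
The trivial character is rigid, and so is every anticyclotomic character of finite order that is non-trivial on $G_p$. Only finitely many anticyclotomic characters of $G_{K,S_0}$ are not rigid.
\end{lemma}
\begin{proof}
A homomorphism $G_{K,S_0}\to\Qp$ that vanishes on $G_p$ is unramified outside $\bar{\mathfrak p}$. By reciprocity it kills a generator of $\mathfrak p^h$, viewed as a unit at $\bar{\mathfrak p}$. This unit has infinite order, so the homomorphism is everywhere unramified and hence zero.

Now let $\theta$ have finite order with $\theta|_{G_p}\neq1$, and let $L/K$ be the abelian extension it cuts out. By Brumer's theorem \cite{Br}, the only $\Zp$-extension of $L$ unramified outside $\bar{\mathfrak p}$ is the one coming from $K$. A cocycle that vanishes on $G_p$ restricts to a $\theta^{-1}$-equivariant homomorphism over $L$ unramified outside $\bar{\mathfrak p}$, which must therefore be zero. So the cocycle is a coboundary, and it is zero because $\theta|_{G_p}\neq1$.

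The anticyclotomic characters form a finite union of open discs, each of which contains a character of the second kind. The last assertion follows from Lemma \ref{l:semi}.
\end{proof}

\begin{proposition}\label{p:most}
Fix $K$ and $S_0$. For all but finitely many primes $\ell$ split in $K$, the following holds: if $\psi$ is an anticyclotomic character of $G_{K,S_0}$ that takes the value $\ell$ on the Frobenius of a prime $\mathfrak l\mid\ell$, then $\psi^i$ is rigid for every $i\geq1$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:rigid}, it suffices to show that a given character $\theta$ is of the form $\psi^i$ for at most two primes $\ell$. Write $\log\theta=\kappa\lambda$ and $\mathfrak l^h=(w)$. If $\theta=\psi^i$, then $\kappa\log(w/\bar w)=hi\log\ell$. Three such primes would give a $2\times3$ matrix of rank one with columns $(\log(w/\bar w),\,hi\log\ell)$. By unique factorization of ideals, its rows are linearly independent over $\QQ$, and so are its columns. This contradicts the $p$-adic six exponentials theorem \cite{Se66}.
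\end{proof}

\subsection{Existence of crossing points}

We use the following level raising theorem of Newton \cite{Ne}. Let $x$ be a point of the eigencurve of tame level $N_0$ with absolutely irreducible residual representation. Let $\ell\nmid N_0p$ be a prime at which the Frobenius eigenvalues of $\rho_x$ have ratio $\ell$. Then, after adding $\Gamma_0(\ell)$ to the tame level, a point with the same Galois representation and the same $U_p$-eigenvalue lies on an irreducible component whose classical points are new at $\ell$. If $x$ is ordinary, this component is ordinary.

\begin{proposition}\label{p:exist}
Let $K$ be an imaginary quadratic field in which $p$ splits. For infinitely many primes $\ell$, there is a Hida family which is special at $\ell$ and has a crossing point $x_0$, induced from $K$, such that:
\begin{enumerate}
\item every character in the closed group generated by $\psi$ is rigid;
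\item $x_0$ is a limit of classical points.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a quadratic Dirichlet character with value $-1$ at $p$ and conductor prime to the discriminant of $K$, and let $\psi_1$ be its restriction to $K$. Together with $\varepsilon_K$, it defines a projective representation with image the Klein four-group. By Tate's theorem \cite[\S6]{Se77}, this has a lift with finite image that is unramified at $p$. The lift is $\Ind_K^\QQ\eta_1$ with $\eta_1/\eta_1^\iota=\psi_1$. Let $N_0$ be its conductor and let $S_0$ be the set of places dividing $N_0p\infty$.

For $k\in\Zp$ close to $1$, put $\eta_k=\eta_1\exp((k-1)\mu)$. If $k>2$ is an integer congruent to $1$ modulo $p-1$, then $\Ind_K^\QQ\eta_k$ is attached to an ordinary CM newform of weight $k$ and level $N_0$. So the $\Ind_K^\QQ\eta_k$ are ordinary points of the eigencurve of tame level $N_0$. Their residual representation is absolutely irreducible, and its two characters at $p$ are distinct because $\psi_1(\phi)=-1$.

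Fix $m\geq1$. The field $K(\zeta_{p^m})$, the field cut out by $\psi_1$, and the first layer of the anticyclotomic $\Zp$-extension are linearly disjoint over $K$. Indeed, the second is ramified away from $p$, and the third has degree $p$ and is not abelian over $\QQ$. By the Chebotarev theorem, there are infinitely many split primes $\ell\notin S_0$ with a Frobenius element $\sigma$ such that
\[\ell\equiv-1\pmod{p^m},\qquad\psi_1(\sigma)=-1,\qquad\lambda(\sigma)\text{ generates the image of }\lambda.\]
Put $k_0=1+\log\ell/\lambda(\sigma)$. This tends to $1$ as $m$ grows. For large $m$, the character $\psi=\eta_{k_0}/\eta_{k_0}^\iota=\psi_1\exp((k_0-1)\lambda)$ satisfies $\psi(\sigma)=-\exp(\log\ell)=\ell$. Newton's theorem now gives a Hida family $X$, special at $\ell$, with a crossing point $x_0$ whose character is $\psi$.

The closed group generated by $\psi$ consists of the characters $\psi_1^a\exp(s\lambda)$ with $a\in\{0,1\}$ and $s\in(k_0-1)\Zp$. By Lemma \ref{l:rigid}, they are all rigid if $m$ is large. Finally, $\psi|_{I_p}$ is the limit of $\chi^{k-1}$ as $k$ tends to $k_0$ through large integers congruent to $1$ modulo $p-1$. Since the weight map is open at $x_0$, this proves (2).
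\end{proof}

\section{Symmetric powers with a $p$-adic exponent}\label{s:three}

We fix a crossing point and keep the notation of \S\ref{s:cross}.

\subsection{The interpolating module}

Let $\nu$ be an indeterminate. For a graded space $V=\bigoplus_{i\geq0}V_i$, where the $V_i$ are Banach spaces over $E$, put $\wh V=(V[\nu])[[\beta]]$. We give $V$ the maximum norm, and $V[\nu]$ the norm $\|\sum v_s\nu^s\|=\max p^s\|v_s\|$. An $E[\nu][[\beta]]$-linear map $T=\sum\beta^mT_m:\wh V\to\wh{V'}$ is called \emph{moderate} if $T_m$ changes degrees by at most $m$ and $\|T_m\|\leq C^{m+1}$ for a constant $C$. Sums and composites of moderate maps are moderate. If $T$ is a moderate endomorphism with $T_0=0$, then so is $(1+T)^{-1}$. After rescaling $\beta$, a moderate map converges in operator norm whenever $|\nu|_p\leq p$ and $|\beta|_p<1$, so identities between moderate maps can be specialized.

Let $M=E[z,z^{-1}]$, with $z^i$ in degree $|i|$ and $F^0M=E[z]$. Write $[m]_j$ for the coefficient of $z^j$ in $m$. For a matrix $(g_{ab})\in1+\beta M_2(E[[\beta]])$, define an operator on $\wh M$ by
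\begin{equation}\label{e:action}
z^i\longmapsto\det(g_{ab})^{-\nu}\,(g_{11}+g_{21}z^{-1})^{\nu+i}\,(g_{22}+g_{12}z)^{\nu-i}\,z^i,
\end{equation}
where the powers are binomial series. Let a constant matrix $\diag(a,a')$ act by $z^i\mapsto(a/a')^iz^i$, and let $\rho(\iota)$ act by $z^i\mapsto-z^{-i}$.

When $\nu$ is an odd integer $n\geq|i|$, these are the formulae for $\Sym^{2n}\otimes\det^{-n}$, with $z^i$ standing for $e_1^{n+i}e_2^{n-i}$. All coefficients are polynomials in $\nu$. Hence the formulae define an action of the group of matrices that are monomial modulo $\beta$, in which scalars act trivially. By \eqref{e:rho}, the group $G$ acts on $\wh M$, and at $\nu=n$ the span of the $z^i$ with $|i|\leq n$ is $V_{2n}$ with its subspace $F^0$. The bound $\|\binom{\nu+i}{m}\|\leq p^{2m}$ shows that $u$ and the elements of $G$ act by moderate maps, with a constant independent of the element.

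Let $C^1_i$ be the Banach space of cochains $c:G\to M_i$ satisfying \eqref{e:normal}, and let $C^2_i$ be the Banach space of all cochains $G^2\to M_i$. The coboundary map $d:\wh{C^1}\to\wh{C^2}$ is moderate. For $c\in\wh{C^1}$, put $P(c)=[c(\phi)]_0$ and $Q(c)=[c(\gamma)]_0$. These extend the functionals of \S\ref{s:def}.

\subsection{Coordinates for cocycles}

Let $q$ be $p$ times the order of $\ell$ modulo $p$; thus $q\geq3$. We treat two cases together.
\begin{enumerate}
\item[(R1)] The characters $\psi^i$ with $i\geq1$ are rigid. We put $J=\{1\}$.
\item[(R2)] All characters in the closed group $\Psi$ generated by $\psi$ are rigid. We put $J=1+q\ZZ$.
\end{enumerate}
Let $I=\{0\}\cup J$, and let $E^{(I)}$ be the space with basis $(1_a)_{a\in I}$, where $1_a$ has degree $|a|$. For $m\in\wh M$, put $\langle m\rangle_j=[u^{-1}m]_j$. Define a moderate map $\pi:\wh{C^1}\to\wh{E^{(I)}}$ by
\[\pi_0(c)=Q(c),\qquad\pi_j(c)=\langle c(\tau)\rangle_j\quad(j\in J).\]

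\begin{proposition}\label{p:coord}
The map $\partial=(d,\pi)$ has an $E[\nu][[\beta]]$-linear left inverse. In case \textup{(R2)} it has a moderate one.
\end{proposition}
\begin{proof}
The constant term $\partial_0$ of $\partial$ preserves degrees and does not involve $\nu$. If $h_0$ is a left inverse of $\partial_0$ that preserves degrees, then $(1+h_0(\partial-\partial_0))^{-1}h_0$ is a left inverse of $\partial$, and it is moderate if $h_0$ is bounded. We construct $h_0$.

In degree $0$, the group $G$ acts by $\varepsilon_K$. A cocycle with $c(\iota)=0$ is determined by its restriction to $G_K$, which is a multiple of $\lambda$. Since $\lambda(\gamma)\neq0$, the map $\partial_0$ is injective in degree $0$.

For $\theta\in\Psi$, let $M(\theta)=Ez^+\oplus Ez^-$ with $F^0=Ez^+$, where $G_K$ acts on $z^\pm$ by $\theta^{\pm1}$ and $\iota z^\pm=-z^\mp$. In degree $i\geq1$, the module is $M(\psi^i)$. Suppose that $\theta$ is rigid, and let $c:G\to M(\theta)$ be a cocycle satisfying \eqref{e:normal}. By \eqref{e:tame} we have $(\sigma-\ell)c(\tau)=0$. So $c(\tau)=0$ unless $\theta(\sigma)=\ell^{\pm1}$, in which case $c(\tau)\in Ez^\pm$. If $c(\tau)=0$, then $c$ factors through $G_{\QQ,S_0}$, and the $z^-$-component of $c|_{G_K}$ is zero by rigidity. The identity $c(\iota g\iota)=\iota c(g)$ shows that the $z^+$-component is zero as well, so $c=0$. Thus $\partial_0$ is injective in every degree, which settles case (R1).

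In case (R2) we need a uniform bound. Let $U$ be the closure of $\ell^{q\ZZ}$ in $\Zp^\times$. It is open of index $q$ in the closure of $\ell^\ZZ$. For $\theta\in\Psi$, let $\partial_\theta=(d_\theta,\pi_\theta)$, where $d_\theta$ is the coboundary map for $M(\theta)$ on cochains satisfying \eqref{e:normal}. Here $\pi_\theta(c)$ is the $z^\pm$-coordinate of $c(\tau)$ if $\theta(\sigma)\in\ell^{\pm1}U$, and is $0$ otherwise. These maps have a common source and target, and they depend continuously on $\theta$ in operator norm. The map $\partial_{\psi^i}$ is $\partial_0$ in degree $i$. By the previous paragraph, each $\partial_\theta$ is injective.

The groups $H^1(G,M(\theta))$ and $H^2(G,M(\theta))$ are finite-dimensional. So the coboundary map on all $1$-cochains has finite-dimensional kernel and closed image, and it takes closed subspaces to closed subspaces. Hence $\partial_\theta$ has closed image and is bounded below. The same argument applies in degree $0$. As $\Psi$ is compact, the lower bound is uniform. Finally, a closed subspace of a Banach space with norms in $|E|_p$ is the image of a projector of norm at most $1$ \cite[\S1]{Se62}. We obtain left inverses in all degrees with uniformly bounded norms.
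\end{proof}

Fix such a left inverse, and let $c_a\in\wh{C^1}$ be its value on $(0,1_a)$. Every cocycle $c$ satisfying \eqref{e:normal} is given by
\begin{equation}\label{e:expand}
c=\sum_{a\in I}\pi_a(c)\,c_a.
\end{equation}
This remains true after specializing $\nu$. In case (R2), once $\beta$ has been rescaled, it remains true after specializing $\beta$ as well.

\subsection{The relation at $\ell$}

For a cochain $c$ with values in $\wh M$, put
\[Y(c)=c(\sigma)+\sigma c(\tau)-\sum_{s=0}^{\ell-1}\tau^sc(\tau)-\tau^\ell c(\sigma).\]
By \eqref{e:tame}, $Y$ vanishes on cocycles. By \eqref{e:u} and \eqref{e:action},
\[\langle\sigma m\rangle_j=\ell^j\langle m\rangle_j,\qquad
\langle\tau^sm\rangle_j=\sum_{i\geq0}\binom{\nu-j+i}{i}(sb)^i\langle m\rangle_{j-i}.\]
For $i\geq1$, the binomial coefficient is divisible by $\nu-j+1$. Therefore
\begin{equation}\label{e:row}
\langle Y(c)\rangle_j=(\ell^j-\ell)\,\pi_j(c)-(\nu-j+1)\,b\,R_j(c)\qquad(j\in J),
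\end{equation}
where
\begin{equation}\label{e:R}
R_j(c)=\sum_{i\geq1}\frac{b^{i-1}}{i}\binom{\nu-j+i}{i-1}
\Big(\ell^i\langle c(\sigma)\rangle_{j-i}+\sum_{s=0}^{\ell-1}s^i\langle c(\tau)\rangle_{j-i}\Big).
\end{equation}
The map $(bR_j)_{j\in J}$ is moderate and divisible by $\beta$. We write $R=R_1$. Like $P$ and $Q$, it is a moderate map to a line placed in degree $0$.

For $j=1$, equation \eqref{e:row} reads $\langle Y(c)\rangle_1=-\nu bR(c)$. This has two consequences. First, $R$ vanishes on cocycles in every specialization in which $\nu b\neq0$. Second, $R$ vanishes on the coboundary of any element of $\wh M$, identically in $\nu$. In particular, it kills coboundaries at $\nu=0$.

\subsection{Two cocycles at the exponent zero}

At $\nu=0$, the module $\wh M$ becomes the ring $E[z^{\pm1}][[\beta]]$. If $\rho(g)=(g_{ab})$, the action is
\[(gF)(z)=\varepsilon_K(g)F(g*z),\qquad g*z=\frac{g_{11}z+g_{21}}{g_{12}z+g_{22}}.\]
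Let $G$ act on the units of this ring by $F\mapsto F(g*z)^{\varepsilon_K(g)}$. The coboundary of the unit $z$ takes values in the subgroup $E^\times(1+\beta E[z^{\pm1}][[\beta]])$, on which $\log$ is an equivariant homomorphism. Hence
\[\xi(g)=\log\frac{(g*z)^{\varepsilon_K(g)}}{z}\]
is a cocycle. Its value $\xi_0$ at $\beta=0$ takes values in the constants $E$ and equals $\log\psi$ on $G_K$. The constants form a submodule on which $G$ acts by $\varepsilon_K$, so $\xi_0$ is also a cocycle.

\begin{proposition}\label{p:zero}
The cocycles $\xi$ and $\xi_0$ satisfy \eqref{e:normal}, and at $\nu=0$
\begin{align*}
P(\xi)&=-2\log\alpha,&Q(\xi)&=p(k-1),&R(\xi)&=\ell\log\ell,\\
P(\xi_0)&=-2\log\alpha_0,&Q(\xi_0)&=p(k_0-1),&R(\xi_0)&=\ell\log\ell.
\end{align*}
\end{proposition}
\begin{proof}
Since $\iota*z=z^{-1}$, we have $\xi(\iota)=0$. For $g\in G_p$ we have $g_{21}=0$, so
\[\xi(g)=\log\delta(g)-\log(1+g_{12}z/g_{22}).\]
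This lies in $F^0$ and has constant term $\log\delta(g)$. With \eqref{e:delta}, this gives the values of $P$ and $Q$ on $\xi$, and setting $\beta=0$ gives their values on $\xi_0$.

We have $\xi_0(\sigma)=\log\ell$ and $\xi_0(\tau)=0$, so \eqref{e:R} gives $R(\xi_0)=\ell\log\ell$. Put $z'=u*z$, so that $\langle m\rangle_j$ is the coefficient of $z'^j$ in $m$. Define $\xi'$ in the same way as $\xi$, with the unit $z'$ in place of $z$. Then $\xi-\xi'$ is the coboundary of $\log(z/z')$, so $R(\xi)=R(\xi')$. By \eqref{e:u}, $\xi'(\sigma)=\log\ell$ and $\xi'(\tau)=-\log(1+bz')$. The latter involves only positive powers of $z'$, which do not enter \eqref{e:R} when $j=1$. Hence $R(\xi')=\ell\log\ell$.
\end{proof}

\section{Non-vanishing of the $\LL$-invariants}\label{s:four}

Throughout this section $L$ denotes either of the functionals $P$ and $Q$. By Proposition \ref{p:zero}, the matrix
\[\Theta_L=\begin{pmatrix}L(\xi)&L(\xi_0)\\R(\xi)&R(\xi_0)\end{pmatrix}\]
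has determinant
\begin{equation}\label{e:theta}
\det\Theta_P=-2\ell\log\ell\cdot(\log\alpha-\log\alpha_0),\qquad
\det\Theta_Q=p\ell\log\ell\cdot(k-k_0).
\end{equation}
By \eqref{e:nozero}, it has no zero on the punctured disc.

\subsection{Generic non-vanishing}

\begin{theorem}\label{t:generic}
Assume \textup{(R1)}. For all but finitely many odd $n$, we have $\LL_n(f)\neq0$ for all but finitely many classical points $f$ of $X$.
\end{theorem}
\begin{proof}
Here $I=\{0,1\}$. Put
\[\Delta_L=L(c_0)R(c_1)-L(c_1)R(c_0)\in E[\nu][[\beta]].\]
Applying \eqref{e:expand} to $\xi$ and $\xi_0$ shows that $\Delta_L|_{\nu=0}$ divides $\det\Theta_L$. So the coefficient of some power of $\beta$ in $\Delta_L$ is a non-zero polynomial in $\nu$. Thus, for all but finitely many odd $n$, both $\Delta_P$ and $\Delta_Q$ remain non-zero in $E[[\beta]]$ at $\nu=n$.

Fix such an $n$. Let $c\in Z(V_{2n})$ be a cocycle over $\II$ with $L(c)=0$, and view it over $E[[\beta]]$. Since $nb\neq0$, we also have $R(c)=0$. By \eqref{e:expand}, it follows that $\pi_0(c)=\pi_1(c)=0$, and then that $c=0$. Lemma \ref{l:semi} now shows that $P$ and $Q$ are injective on $Z(V_{2n})$ at all but finitely many points of $X$. The vectors $e_1$ and $\iota e_1$ are independent at $x_0$, and hence at all but finitely many points. We conclude by Lemma \ref{l:gauge}.
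\end{proof}

\subsection{The linear system of a single form}\label{s:system}

From now on we assume (R2). Put $J'=J\smallsetminus\{1\}$. For $j\in J'$ and $a\in I$, define
\[B_{ja}=-\frac{j-1}{\ell^j-\ell}\,b\,R_j(c_a),\qquad L_a=L(c_a),\qquad \bar R_a=R(c_a).\]
Since $j\equiv1\pmod q$, the valuation of $(j-1)/(\ell^j-\ell)$ does not depend on $j$. Let $\mathcal A=\OO[p\nu][[\beta]]$. All the maps involved are moderate, and the coefficient of $\beta^m$ in $\xi$ has degree at most $m$ and norm at most $C^{m+1}$. So, after rescaling $\beta$ a last time, there is an integer $m_0\geq0$ such that for all $j$ and $a$
\begin{equation}\label{e:bounds}
B_{ja}\in\beta^{\max(1,\,||j|-|a||)}\mathcal A,\qquad
L_a,\ \bar R_a,\ \pi_a(\xi),\ \pi_a(\xi_0)\in p^{-m_0}\beta^{|a|}\mathcal A.
\end{equation}

Fix a classical point $f$ with $0<|\beta|_p<1$, and evaluate everything there. Then $B_{ja}$, $L_a$ and $\bar R_a$ become analytic functions on the disc $|\nu|_p\leq p$, with coefficients in a finite extension of $E$.

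Let $n$ be odd and let $c\in Z(V_{2n})$ be a non-zero cocycle for $f$. Its coordinates $t_a=\pi_a(c)$ are not all zero, by \eqref{e:expand}. They vanish for $|a|>n$, because $u$ preserves $V_{2n}$. By \eqref{e:expand} and \eqref{e:row}, they satisfy
\begin{equation}\label{e:system}
\sum_aL_a(n)t_a=L(c),\qquad
\sum_a\bar R_a(n)t_a=0,\qquad
(j-1)t_j=(j-1-n)\sum_aB_{ja}(n)t_a\quad(j\in J').
\end{equation}
At $\nu=0$, the factor $j-1$ cancels from the last equation. So the vectors $y=\pi(\xi)$ and $y^0=\pi(\xi_0)$ are solutions of
\begin{equation}\label{e:system0}
t_j=\sum_aB_{ja}(0)t_a\qquad(j\in J').
\end{equation}
The values of the rows $(L_a(0))_a$ and $(\bar R_a(0))_a$ on these two vectors form the matrix $\Theta_L$.

\subsection{Counting the exceptional exponents}

\begin{theorem}\label{t:density}
Assume \textup{(R2)}, and let $f$ be as in \S\ref{s:system}. Then $\LL_n(f)\neq0$ for all odd $n$ outside a set of upper density at most $6|\beta|_p$.
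\end{theorem}
\begin{proof}
For $N\geq1$, let $A_N(\nu)$ be the following square matrix, indexed by the $a\in I$ with $|a|\leq N$. Its rows $0$ and $1$ are $(L_a)_a$ and $(\bar R_a)_a$. For $j\in J'$, its row $j$ is the linear form
\[t\longmapsto(j-1)t_j-(j-1-\nu)\sum_aB_{ja}t_a.\]
Put $D_N=\det A_N$. If $n\leq N$ is odd and $L$ is not injective on $Z(V_{2n})$, then $D_N(n)=0$ by \eqref{e:system}. We bound the number of zeros of $D_N$ in $\Zp$. Below, $j$ runs over the elements of $J'$ with $|j|\leq N$, and implied constants do not depend on $N$.

We first estimate $D_N(0)$. We have $D_N(0)=\prod_j(j-1)\cdot\det A^\flat$, where $A^\flat$ is obtained from $A_N(0)$ by dividing row $j$ by $j-1$. Let $\Xi$ be the identity matrix with its columns $0$ and $1$ replaced by the truncations of $y$ and $y^0$. By \eqref{e:bounds} and \eqref{e:system0},
\[A^\flat\,\Xi=\begin{pmatrix}\Theta_L+O(|\beta|_p^N)&O(1)\\O(|\beta|_p^N)&1-B\end{pmatrix},\]
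where the entries of the square matrix $B$ have absolute value at most $|\beta|_p<1$. Thus $1-B$ is invertible over the ring of integers. Taking the Schur complement, we get $|\det(A^\flat\Xi)|_p=|\det\Theta_L|_p\neq0$ for large $N$. Since $|\det\Xi|_p\leq p^{2m_0}$, this gives
\begin{equation}\label{e:upper}
v(D_N(0))\leq\sum_jv(j-1)+O(1).
\end{equation}

Next, \eqref{e:bounds} shows that on the disc $|\nu|_p\leq p$ the entries of row $j$ have valuation at least $\min(v(j-1),v(\beta))$. So on this disc
\begin{equation}\label{e:lower}
v(D_N(\nu))\geq\sum_j\min(v(j-1),v(\beta))-2m_0.
\end{equation}

If $F$ is analytic on $|\nu|_p\leq p$ and has $r$ zeros in $\Zp$, then dividing out the corresponding linear factors shows that $\sup_{|\nu|_p\leq p}|F(\nu)|_p\geq p^r|F(0)|_p$. By \eqref{e:upper} and \eqref{e:lower}, the number of zeros of $D_N$ in $\Zp$ is therefore at most
\[\sum_j\max\big(v(j-1)-v(\beta),0\big)+O(1)
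\leq\sum_{\substack{m\in\ZZ\\m>v(\beta)}}\frac{2(N+1)}{p^m}+O(1)
\leq3|\beta|_pN+O(1).\]
We add the bounds for $L=P$ and $L=Q$ and apply Lemma \ref{l:gauge}.
\end{proof}

If $e$ is the order of vanishing of $k-k_0$ at $\beta=0$, then $6|\beta|_p\leq C|k-k_0|_p^{1/e}$ near $x_0$. This is the bound stated in Theorem \ref{thmB}.

\subsection{The limit formula}

\begin{theorem}\label{t:limit}
Assume \textup{(R2)}, and let $f$ be as in \S\ref{s:system}. Then $\LL_{p^s}(f)$ is defined for all large $s$, and
\[\lim_{s\to\infty}\LL_{p^s}(f)=-2\,\frac{\log\alpha-\log\alpha_0}{k-k_0}\neq0.\]
\end{theorem}
\begin{proof}
Put $r=|\beta|_p^{1/2}$. For a vector $t=(t_a)_{a\in I}$, put $\|t\|_r=\sup_a|t_a|_p\,r^{-|a|}$. By \eqref{e:bounds} we have $|B_{ja}(\nu)|_p\leq r^{1+||j|-|a||}$ for $\nu\in\Zp$, and hence
\begin{equation}\label{e:contract}
r^{-|j|}\,\Big|\sum_aB_{ja}(\nu)t_a\Big|_p\leq r\,\|t\|_r.
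\end{equation}
It follows that a solution of \eqref{e:system0} with $\|t\|_r<\infty$ is determined by $t_0$ and $t_1$. The vectors $y$ and $y^0$ are such solutions, and they are independent by \eqref{e:theta}, so they span all of them. Since $R(\xi)=R(\xi_0)\neq0$, the solutions that also satisfy $\sum_a\bar R_a(0)t_a=0$ are the multiples of $y-y^0$.

For each $n=p^s$, choose any non-zero $c^{(s)}\in Z(V_{2n})$. Scale it so that its coordinate vector $t^{(s)}$ has $\max_a|t^{(s)}_a|_p=1$. If $j\in J'$ and $|j|\leq n$, then $0<|j-1|<pn$, so $n/(j-1)\in\Zp$. For these $j$, equation \eqref{e:system} gives
\[t^{(s)}_j=\Big(1-\frac n{j-1}\Big)\sum_aB_{ja}(n)t^{(s)}_a,\]
while $t^{(s)}_j=0$ for $|j|>n$. By \eqref{e:contract}, the supremum defining $\|t^{(s)}\|_r$ is attained at $a=0$ or $a=1$. Hence $|t^{(s)}_a|_p\leq r^{|a|-1}$ for all $a$ and $s$.

The coefficient field is locally compact, so every subsequence of $(t^{(s)})$ has a subsequence that converges uniformly in $a$. Its limit $t$ is non-zero and has $\|t\|_r<\infty$. As $p^s\to0$ in $\Zp$, it satisfies \eqref{e:system0} and $\sum_a\bar R_a(0)t_a=0$. So $t$ is a non-zero multiple of $y-y^0$. By Proposition \ref{p:zero}, along this subsequence $(P(c^{(s)}),Q(c^{(s)}))$ tends to a non-zero multiple of
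\[\big(-2(\log\alpha-\log\alpha_0),\ p(k-k_0)\big).\]
The cocycles $c^{(s)}$ were arbitrary and $k\neq k_0$, so $Q$ is injective on $Z(V_{2p^s})$ for all large $s$. The formula follows, and the limit is non-zero by \eqref{e:nozero}.
\end{proof}

\begin{remark}\label{r:explicit}
Let $\mathfrak l\mid\ell$ be the prime of $K$ with Frobenius $\sigma$, and write $\mathfrak l^h=(w)$ and $\bar{\mathfrak p}^h=(\varpi)$. We have $\log\psi=(k_0-1)\lambda$, $\lambda(\sigma)=h^{-1}\log(w/\bar w)$ and $\lambda(\phi)=-2h^{-1}\log\varpi$. These determine $k_0$ and $\log\alpha_0$, and Theorem \ref{t:limit} becomes
\[\lim_{s\to\infty}\LL_{p^s}(f)=-2\,\frac{\log\alpha\cdot\log(w/\bar w)-\log\ell\cdot\log\varpi}{(k-1)\log(w/\bar w)-h\log\ell}.\]
\end{remark}

\begin{corollary}\label{c:main}
Theorem \ref{thmA} holds.
\end{corollary}
\begin{proof}
Take a crossing point $x_0$ as in Proposition \ref{p:exist}. It satisfies (R2). It is not itself classical, since its Frobenius eigenvalues at $\ell$ have ratio $\ell$ and it has no monodromy there. So there are classical points of infinitely many weights with $0<|\beta|_p<\min(1,\epsilon/6)$. They are special at $\ell$ and hence not CM, and Theorems \ref{t:density} and \ref{t:limit} apply to each of them.
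\end{proof}

\end{document}
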